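\documentclass[twocolumn,prl,aps]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title{Thin Balls and Exact Packing Measure in Liouville Quantum Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for every $0<\gamma<2$, the area measure of Liouville quantum
gravity is a deterministic multiple of the packing measure of the Liouville
metric with gauge $r^d(\log\log 1/r)^{1-d}$, where $d$ is the Hausdorff
dimension. This rests on sharp estimates for the thinnest metric balls. A ball
of radius one has area below $\varepsilon$ with a probability whose logarithm is
of order $-\varepsilon^{-1/(d-1)}$, and the optimal uniform lower bound for the
area of balls of radius $r$ is of order $r^d(\log 1/r)^{1-d}$. The case
$\gamma=\sqrt{8/3}$ gives the exact packing gauge of the Brownian sphere. The
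proof extends the Brownian description of one quantum ball to arbitrarily many
balls strung along a geodesic.
\end{abstract}
\maketitle

\textit{Introduction.}
Liouville quantum gravity originates in Polyakov's 1981 proposal to sum over
surfaces by integrating over their conformal factor \cite{Pol}. Its area measure
is
\[
\mu(dz)=\lim_{\varepsilon\to0}\varepsilon^{\gamma^2/2}
e^{\gamma h_\varepsilon(z)}dz,\qquad 0<\gamma<2,
\]
where $h_\varepsilon(z)$ is the mean of a Gaussian free field (GFF) $h$ on the
circle of radius $\varepsilon$ about $z$ \cite{Kah,DS2}. Duplantier and
Sheffield \cite{DS1,DS2} derived the KPZ relation \cite{KPZ} from the following
observation. Around a point sampled from $\mu$, the circle average is a Brownian
motion with drift. The scale at which a ball reaches a given quantum size is
then a stopping time, which an exponential martingale controls.

A decade later the surface was given a metric $D$ \cite{DDDF,GM}. Its Hausdorff
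dimension is a constant $d=d_\gamma>2$ \cite{GP}. We write
$\cB_r(z)=\{w:D(z,w)<r\}$ for metric balls and $B(z,R)$ for Euclidean discs. A
typical ball $\cB_r(z)$ has area of order $r^d$. We ask how much thinner a ball
can be, and whether $\mu$ can be recovered by packing balls.

Recall the definition of packing measure \cite{TT}. A $\delta$-packing of a set
$A$ is a finite family of centers $x_i\in A$ and radii $r_i\le\delta$ with
$D(x_i,x_l)>r_i+r_l$ for $i\ne l$. Given a gauge $\psi$, let $\cP_0(A)$ be the
limit as $\delta\to0$ of the supremum of $\sum\psi(r_i)$ over $\delta$-packings
of $A$. Then
\[
\cP(A):=\inf\Big\{\sum_m\cP_0(A_m):A\subset\bigcup_mA_m\Big\}
\]
is a Borel measure. The problem is to find a gauge, if there is one, for which
$\cP$ is neither zero nor infinite.

Ang, Falconet and Sun \cite{AFS} proved that the area of a unit ball has all
moments, so that its lower tail decays faster than any power. They also showed
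that areas are $r^{d+o(1)}$, uniformly on compact sets. Gwynne and Sung \cite{GS}
recovered $\mu$ as a Minkowski content. For the Brownian sphere, which is the
case $\gamma=\sqrt{8/3}$, $d=4$ \cite{MS}, Le Gall \cite{LG} identified $\mu$
with the Hausdorff measure of gauge $r^4\log\log1/r$. Hausdorff measure is
governed by unusually heavy balls and packing measure by unusually light ones,
so the two problems need different estimates. Exact packing gauges are known for
transient Brownian motion \cite{TT}, and for L\'evy trees and super-Brownian
motion in high dimension \cite{Duq}. To our knowledge, none has been found for
Liouville quantum gravity at any value of $\gamma$.

The purpose of this Letter is to settle this for all $0<\gamma<2$. From now on,
for small $r$,
\begin{equation}
\psi(r):=r^d\,(\log\log 1/r)^{1-d}.
\end{equation}

\textbf{Theorem.} \emph{Let $h$ be a whole-plane GFF with $h_1(0)=0$. There are
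deterministic constants $\kappa,\kappa',c,C\in(0,\infty)$ with the following
properties.}

\emph{(i) Almost surely, $\cP(A)=\kappa\mu(A)$ for all Borel sets $A$.}

\emph{(ii) Almost surely, for $\mu$-almost every $z$,}
\[
\Theta(z):=\liminf_{r\to0}\mu(\cB_r(z))/\psi(r)=\kappa'.
\]

\emph{(iii) For $0<\varepsilon\le1$,}
\[
e^{-C\varepsilon^{-1/(d-1)}}\le\PP\{\mu(\cB_1(0))\le\varepsilon\}
\le Ce^{-c\varepsilon^{-1/(d-1)}}.
\]

\emph{(iv) For each compact $K$ with nonempty interior, almost surely}
\[
c\le\liminf_{r\to0}\ \inf_{z\in K}
\frac{\mu(\cB_r(z))}{r^d(\log1/r)^{1-d}}<\infty .
\]

The exponents have a geometric meaning. A tube of length $r$, made of $N$ cells
of diameter $r/N$, has area $r^dN^{1-d}$. Holding the Brownian motion of
\cite{DS1} level for a time $N$ produces such a tube, with probability $e^{-CN}$.
The main work is to show that no other geometry is cheaper. We do this by
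attaching one Brownian exponential to each of many quantum balls along a
geodesic, and summing over their positions. The control of clusters of points by
annulus crossings is inspired by the moment bounds of \cite{AFS}. The exponent
in (iii) corresponds to a decay $\exp(-c\lambda^{1/d}r)$ at cosmological constant
$\lambda$, as in the scaling theory of Ambj{\o}rn and Watabiki \cite{AW}.

\textit{Field, measure and metric.}
Put $Q=2/\gamma+\gamma/2>2$ and $\xi=\gamma/d$. Unless stated otherwise, the
constants $c,C$ depend only on $\gamma$. The field has covariance
\[
G(z,w)=\log\frac{\max(1,|z|)\max(1,|w|)}{|z-w|}.
\]
Modulo additive constants, its law is invariant under translations and
dilations. We use the following known facts.

(F1) \cite{DS2,GM,DFGPS} The space $(\mathbb C,D)$ is geodesic, has the Euclidean
topology, and has compact closed balls. For an open set $U$, both $\mu|_U$ and
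the internal metric $D(\cdot,\cdot\,;U)$, defined by paths in $U$, are determined
by $h|_U$. Adding a continuous function $f$ to $h$ multiplies $\mu$ by
$e^{\gamma f}$ and the length element by $e^{\xi f}$. Pulling back $\mu$ and $D$
by $z\mapsto w+Rz$ amounts to replacing $h$ by $h(w+R\,\cdot)+Q\log R$.

(F2) The measure $\mu$ has no atoms, and the area of a square or disc has finite
moments of all real orders below $4/\gamma^2$ \cite{RV}. The $U$-internal
diameter of a closed square or disc contained in $U$ has finite moments of all
orders below $4d/\gamma^2$. The distance between two disjoint circles has finite
moments of all real orders \cite[Thms.~1.8, 1.9]{DFGPS}. By H\"older's inequality
these statements persist if $h$ is normalized on another circle.

(F3) There is a deterministic $\chi>0$ such that, almost surely,
$D(z,w)/|z-w|^\chi$ is bounded on compact sets \cite[Thm.~1.7]{DFGPS}.

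(F4) Under the measure $\mu(dz)\,\PP(dh)$, the conditional law of the field given
$z$ is that of $h+\gamma G(z,\cdot)$ \cite{DS1,DS2}.

Since $\xi d=\gamma$ and $\psi(\lambda r)/\psi(r)\to\lambda^d$, statements (i),
(ii) and (iv) are unaffected by translations, dilations and additive constants.
It suffices to prove them on compact subsets of the unit disc $\mathbb D$.

\textit{Circle averages in disjoint domains.}
Let $\rho<R$, and let $\sigma$ be a signed measure of total mass zero. The
covariance of $h_\rho(z)-h_R(z)$ with $(h,\sigma)$ is $\int f\,d\sigma$, where
\begin{equation}\label{pot}
f(y)=\log^+\frac{R}{\max(\rho,|y-z|)}
\end{equation}
is the Newtonian potential of the two circles. Hence $t\mapsto h_{e^{-t}}(z)$ is
a Brownian motion. Its increments inside $B(z,R)$ are independent of the field,
modulo constants, outside that disc. They are also independent of the lateral
part $h-h_{|\cdot-z|}(z)$. If $B(z,R)\subset\mathbb D$, then $h_R(z)$ has variance
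$\log1/R$ and is independent of the field modulo constants in $B(z,R)$.

We need a decoupling estimate for two model pairs $V\subset U$. These are the
discs $B(0,1)\subset B(0,2)$ and the annuli
$\{\frac72<|z|<\frac{11}2\}\subset\{3<|z|<6\}$. Let $V_i\subset U_i$,
$1\le i\le m$, be translated and dilated copies of them, with the $U_i$ disjoint.
By the Markov property, modulo constants,
\[
h=\mathfrak h+\textstyle\sum_ih^i,
\]
where $\mathfrak h$ is harmonic in each $U_i$, $h^i$ is a Dirichlet GFF in $U_i$,
and all terms are independent. Let $\bar h_i$ be the mean of $h$ on the outer
boundary circle of $U_i$, and put $O_i=\sup_{V_i}|\mathfrak h-\bar h_i|$. Then for
every $\lambda>0$,
\begin{equation}\label{osc}
\E\exp\Big(\lambda\sum_iO_i\Big)\le C_\lambda^{\,m}.
\end{equation}

Indeed, $\sum O_i$ is the supremum of the centered Gaussian process
$\sum\pm(\mathfrak h(x_i)-\bar h_i)$, indexed by the signs and by $x_i\in V_i$.
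Its mean is at most $Cm$ by scale invariance. Each summand pairs $h$ with a
measure of mass zero on $\partial U_i$, namely harmonic measure from $x_i$ minus
uniform measure on the outer circle. By the trace and Poincar\'e inequalities,
which are scale invariant in this form, that measure integrates a smooth $f$ to
at most $C\|\nabla f\|_{L^2(U_i)}$. Since the $U_i$ are disjoint, Cauchy--Schwarz
bounds the variance of the process by $Cm$. Gaussian concentration for suprema
gives (\ref{osc}).

Now fix, for each model pair, a functional $F\ge0$ of the field on $V$. Assume
that $F(h+f)\le e^{\lambda\sup_V|f|}F(h)$ for continuous $f$, and that
$\E F(h-\bar h)<\infty$. Let $\hat F_i$ be the value of $F$ on $h-\bar h_i$,
pulled back from $U_i$ to the model domain. With the same pullback,
\[
e^{-\lambda O_i}F(h^i)\le\hat F_i\le e^{\lambda O_i}F(h^i).
\]
The left inequality and independence show that $\E F(h^i)\le C$. The right one
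then gives
\begin{equation}\label{dec}
\E\Big[\prod_i\hat F_i\,\Big|\,\mathfrak h\Big]
\le C^m\exp\Big(\lambda\sum_iO_i\Big).
\end{equation}

\textit{Thin tubes and Brownian motion.}
We first construct thin balls. Fix $z$ and $\alpha\in\{0,\gamma\}$, and consider
the field $h-\alpha\log|\cdot-z|$. The process
\[
X_t:=h_{e^{-t}}(z)-(Q-\alpha)t
\]
is a Brownian motion with negative drift. Away from $z$ the field equals
$h^\dagger+X_{-\log|\cdot-z|}$, where
\[
h^\dagger:=h-h_{|\cdot-z|}(z)-Q\log|\cdot-z|
\]
is independent of the increments of $X$.

Let $M_t$ be the area of the annulus $\{e^{-t-1}\le|\cdot-z|<e^{-t}\}$ for the
field $h^\dagger$, and $L_t>0$ the distance across it. By (F1) their laws do not
depend on $t$ or $z$. Moreover $\E M_t<\infty$, by (F2) and the independence of
$h^\dagger$ and $X$. The normalized inner area
$I_t:=e^{-\gamma X_t}\mu(B(z,e^{-t}))$ has a law independent of $t$ and $z$. It is
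finite because $X$ has negative drift.

For an integer $N\ge1$ define the events
\begin{align*}
\mathcal T(z,s)&=\{|X_t-X_s|\le1\text{ for }s\le t\le s+N\},\\
\mathcal R(z,s)&=\Big\{I_{s+N}+\sum_{j=0}^{N-1}M_{s+j}\le AN,\\
&\hspace{6.5em}\sum_{j=0}^{N-1}L_{s+j}\ge N/A\Big\}.
\end{align*}
The Markov property at integer times gives $\PP(\mathcal T)\ge e^{-C_0N}$. Given
$\zeta>0$, we can choose $A$ so that $\PP(\mathcal R)\ge1-\zeta$ for all $z,s,N$.
To see this, apply Markov's inequality to $\sum M_{s+j}$ and to the number of $j$
with $L_{s+j}<2/A$. The event $\mathcal R(z,s)$ is independent of the increments
of $X$ before time $s+N$, jointly with all radial increments in discs disjoint
from $B(z,e^{-s})$.

On $\mathcal T\cap\mathcal R$, the disc $B(z,e^{-s})$ has area at most
$ANe^{\gamma(X_s+1)}$. The distances across its first $N$ annuli add up to at
least
\[
r:=Ne^{\xi(X_s-1)}/A .
\]
Thus $\cB_r(z)\subset B(z,e^{-s})$, and with $A'=e^{2\gamma}A^{d+1}$,
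\begin{equation}\label{tube}
\mu(\cB_r(z))\le A'\,r^dN^{1-d}.
\end{equation}
We apply this in three ways.

For (iii), take $z=0$, $\alpha=0$, $s=1$ and $\zeta=1/2$. Require $X_1$ to lie in
the unit interval for which $1\le r\le e^\xi$. This has probability at least
$c\exp(-C\log^2N)$. Hence $\mu(\cB_1(0))\le CN^{1-d}$ with probability at least
$e^{-CN}$, which is the lower bound in (iii).

For (ii), take $\alpha=\gamma$, $n$ large and $N=\lceil(\log n)/2C_0\rceil$. Try
the times $s=n,n+N,n+2N,\dots$ in $[n,2n]$. The events $\mathcal T(z,s)$ are
independent and have probability at least $cn^{-1/2}$, so one of them occurs with
probability tending to one. At the first success, $\mathcal R$ has conditional
probability at least $1-\zeta$. Also, with probability tending to one,
$-Cn\le X_s\le-cn$ on $[n,2n]$. Then $r$ is small and $\log\log1/r\le CN$, so
(\ref{tube}) gives $\mu(\cB_r(z))\le CA'\psi(r)$.

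By Fatou's lemma this happens for infinitely many $n$ with probability at least
$1-\zeta$, and $\zeta$ is arbitrary. The argument involves only areas and crossing
distances of annuli about $z$. These change by bounded factors when we add the
continuous function $\gamma G(z,\cdot)+\gamma\log|\cdot-z|$. By (F4), almost
surely
\begin{equation}\label{finite}
\Theta(z)<\infty\quad\text{for $\mu$-almost every }z .
\end{equation}

For (iv), take $\alpha=0$, $e^{-s}=2^{-n}$ and $N=\lceil n/2C_0\rceil$. Try, in a
fixed order, the centers of $c_K4^n$ disjoint discs of radius $2^{-n}$ in $K$. The
events $\mathcal T$ are again independent, so one of them occurs with probability
tending to one. At the first success, $\mathcal R$ has conditional probability at
least $1-\zeta$. Since $Q>2$, a Gaussian union bound gives $-Cn\le X_s\le-cn$ at
all centers, with probability tending to one. Now $\log1/r\le CN$, and
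(\ref{tube}) shows as before that the lower limit in (iv) is finite.

\textit{Trees of dyadic squares.}
We turn to the converse bounds. A dyadic square of generation $j$ is half-open
and has side $2^{-j}$. Put $r_j=2^{1-j}$. A \emph{configuration} is a nonempty
finite set of dyadic squares $S_1,\dots,S_k\subset[0,1)^2$, with generations $t_i$
and centers $z_i$, such that
\begin{equation}\label{sep}
|z_i-z_l|\ge16\max(r_{t_i},r_{t_l}),\qquad i\ne l .
\end{equation}

Set $Y_j=\emptyset$ for $j<0$. For $j\ge0$ choose, by a fixed rule, a maximal set
$Y_j\supset Y_{j-1}$ of centers at mutual distance at least $r_j$. Every center is
at distance less than $r_j$ from $Y_j$, and $Y_0$ is a single point, the root. Let
$b_i$ be the first $j$ with $z_i\in Y_j$. Let $s_i$ be the first $j\ge b_i$ at
which all other points of $Y_j$ are at distance at least $16r_j$ from $z_i$. By
(\ref{sep}), $b_i\le s_i\le t_i$. The pairs $(i,j)$ with $b_i\le j\le t_i$ are the
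\emph{nodes}, and their number
\[
n=\textstyle\sum_i(t_i-b_i+1)
\]
is the \emph{size} of the configuration. We record three geometric facts.

(a) \emph{We have $\sum_i(t_i-s_i)\ge n-Ck$.} Suppose $b_i\le j<s_i$. Then another
point of $Y_j$ lies at distance less than $16r_j=r_{j-4}$ from $z_i$. The two
cannot both belong to $Y_{j-4}$, so one of them, say $z_m$, has $j-4<b_m\le j$.
Given $m$, there are at most four choices of $j$, and then at most $33^2$ choices
of $z_i\in Y_j$ within $16r_j$ of $z_m$. So $\sum(s_i-b_i)\le Ck$.

(b) \emph{There are at most $C^k4^n\binom{n+k}{k}^2$ configurations with $k$
squares and size $n$.} Attach each $i$ other than the root to a pair $(l,b_i-1)$,
where $z_l\in Y_{b_i-1}$ and $|z_i-z_l|<r_{b_i-1}$. This pair is a node, since
(\ref{sep}) forces $t_l\ge b_i$. List the squares breadth first from the root,
ordering the children of each square by their $b_i$. Record the lengths
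$t_i-b_i+1$, and the number of squares attached to each node. Each of these two
records has at most $\binom{n+k}{k}$ possible values, and together they determine
all parents and all $b_i,t_i$. Given its parent, $S_i$ has at most $C4^{t_i-b_i}$
possible positions, and the same bound holds for the root.

(c) \emph{The $2k$ domains}
\[
U_i=B(z_i,2r_{t_i}),\quad U_i'=\{3r_{s_i}<|\cdot-z_i|<6r_{s_i}\}
\]
\emph{are disjoint, and the variables}
\[
\Gamma_i:=h_{2r_{t_i}}(z_i)-h_{6r_{s_i}}(z_i)
\]
\emph{are independent, with variances $\log(3\cdot2^{t_i-s_i})$.}
Let $i\ne l$ with $s_i\le s_l$, and put $B_l=B(z_l,6r_{s_l})$. Since
$z_i\in Y_{s_l}$, we have $|z_i-z_l|\ge16\max(r_{s_l},r_{t_i})$, so $B_l$ avoids
$U_i$. The point $z_l$ is within $r_{s_i}$ of some point of $Y_{s_i}$. If that
point is $z_i$, then $B_l\subset B(z_i,2r_{s_i})$. Otherwise
$|z_i-z_l|\ge15r_{s_i}$, and $B_l$ avoids $B(z_i,6r_{s_i})$. This proves
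disjointness. In both cases the potential (\ref{pot}) of $\Gamma_i$ is harmonic
near $\overline{B_l}$. It therefore has the same mean on the two circles defining
$\Gamma_l$, and the covariance of $\Gamma_i$ and $\Gamma_l$ vanishes.

\textit{An exponential weight for many balls.}
Put $p=Q/\xi$. Since $Q<4/\gamma$, we can fix $\eta>0$ with
$p+\eta d<4d/\gamma^2$. For a square $S_i$ of a configuration, define:
\begin{itemize}
\item $\Delta_i$, its diameter in the internal metric of $B(z_i,r_{t_i})$;
\item $m_i$, the least area of its four dyadic children;
\item $\Lambda_i$, the $D$-distance between the circles of radii $4r_{s_i}$ and
$5r_{s_i}$ about $z_i$.
\end{itemize}
The weight of the configuration is
\[
W:=\prod_{i=1}^k\Delta_i^{\,p+\eta d}\,m_i^{-\eta}\,\Lambda_i^{-p}.
\]
Adding a constant $u$ to $h$ multiplies $\Delta_i^{p+\eta d}m_i^{-\eta}$ by
$e^{Qu}$ and $\Lambda_i^{-p}$ by $e^{-Qu}$. So $W$ is unchanged, and (F1) gives
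\begin{equation}\label{W}
W=\prod_{i=1}^k2^{-Q^2(t_i-s_i)}e^{Q\Gamma_i}\hat F_i\hat F_i' .
\end{equation}
Here $\hat F_i$ and $\hat F_i'$ are those two factors, normalized on $U_i$ and
$U_i'$ as in (\ref{dec}). By (F2) and H\"older's inequality they have finite
means, so (\ref{dec}) applies with $\lambda=Q+2\gamma\eta$.

The circles defining $\Gamma_i$ avoid all $2k$ open domains, so $\Gamma_i$ is a
function of $\mathfrak h$. Condition on $\mathfrak h$ and use (\ref{dec}). Then
apply H\"older's inequality, with an exponent $q\in(1,2)$ on
$\prod e^{Q\Gamma_i}$, and bound the other factor by (\ref{osc}). By (c),
\[
\E W\le C_q^k\,2^{-(1-q/2)Q^2\sum_i(t_i-s_i)}.
\]
Since $Q^2/2>2$, we can fix $q$ so close to $1$ that $(1-q/2)Q^2=2+3a$ with
$a>0$. Then (a) gives
\[
\E W\le C^k2^{-(2+3a)n}.
\]
For every $u>0$ we have $\binom{n+k}{k}\le(1+u)^{n+k}u^{-k}$. Taking $u$ small,
the count in (b) is at most $C^k2^{(2+a)n}$. Hence, for a small enough constant
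$\theta>0$,
\begin{equation}\label{Xi}
\Xi:=\sum_{\text{configurations}}\theta^k\,2^{an}\,W
\quad\text{satisfies}\quad\E\,\Xi\le1 .
\end{equation}

For any dyadic square $S$ of the plane, with side $\ell$, define $\Xi_S$ by
transporting (\ref{Xi}) from $[0,1)^2$ to $S$. Call $S'$ a \emph{neighbor} of $S$
if it has the same generation and lies within distance $40\ell$. There are at
most $J:=83^2$ neighbors, including $S$ itself. Put
\[
T_S:=1+\max_{S'\text{ neighbor of }S}\log^+\Xi_{S'} .
\]
Let $S^*$ be the disc of radius $100\ell$ concentric with $S$. Then $T_S$ is a
function of the field modulo constants in $S^*$, its law does not depend on $S$,
and
\begin{equation}\label{Ttail}
\PP\{T_S>t\}\le Ce^{-t}.
\end{equation}

\textit{The area of an arbitrary ball.}
Given $z$ and $r>0$, let $w$ maximize $|w-z|$ subject to $D(z,w)\le r/2$.
Necessarily $D(z,w)=r/2$. Define $j=j(z,r)\in\mathbb Z$ by
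\[
20\cdot2^{-j}<|w-z|\le40\cdot2^{-j},
\]
and let $S=S(z,r)$ be the square of generation $j$ containing $z$. We claim that
almost surely, \emph{for all $z$ and $r$ simultaneously},
\begin{equation}\label{key}
\mu\big(\cB_r(z)\cap S^*\big)\ge c\,r^d\,T_S^{1-d}.
\end{equation}

By scaling, assume $j=0$. Take a geodesic from $z$ to $w$. It stays within
Euclidean distance $40$ of $z$. Let $N\ge4J$ be an integer and put $\delta=r/6N$.
Mark the $N$ points of the geodesic at $D$-distances $3\delta,6\delta,\dots,
3N\delta$ from $z$. The \emph{cell} of a marked point is the largest dyadic square
of generation at least $0$ that contains it and has $D$-diameter at most $\delta$.
The cells are disjoint and lie in $\cB_r(z)\cap S^*$.

Let $H$ be a large constant, to be chosen below, and suppose that
\begin{equation}\label{thin}
\mu\big(\cB_r(z)\cap S^*\big)\le N\delta^d/2H .
\end{equation}
Then at least $N/2$ cells have area at most $\delta^d/H$. Some neighbor $S'$ of
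$S$ contains at least $N/2J\ge2$ of these, so they are proper subsquares of $S'$.
Their dyadic parents form a family $\mathcal F$ of at least $N/8J$ squares. Each
member of $\mathcal F$ meets the geodesic, has $D$-diameter greater than $\delta$,
and has a child of area at most $\delta^d/H$.

Go through $\mathcal F$ from the smallest squares to the largest. Keep a square of
generation $t$ if its center is at distance at least $16r_t$ from all centers kept
before. The kept squares form a configuration in $S'$, say with $k$ squares and
size $n$.

This configuration is large. A square of $\mathcal F$ of generation $t$ has its
center within $16r_t$ of a kept center $z_l$ with $t_l\ge t$. In turn, $z_l$ is
within $r_t$ of some $z_i\in Y_t$, and $t_i\ge t$, either because $i=l$ or by
(\ref{sep}). So the square has its center within $17r_t$ of $z_i$, and $(i,t)$ is
a node. Each node accounts for boundedly many squares in this way. Therefore
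$n\ge c_0N$, with $c_0>0$ an absolute constant.

Its weight is also large. We have $\Delta_i\ge\delta$ and $m_i\le\delta^d/H$. The
geodesic meets $S_i$ and has Euclidean diameter greater than $20\ge10r_{s_i}$, so
it crosses the annulus defining $\Lambda_i$. These annuli are disjoint by (c),
whence $\sum\Lambda_i\le r/2=3N\delta$. The inequality of arithmetic and geometric
means gives $\prod\Lambda_i\le(3N\delta/k)^k$. With $H':=(\theta H^\eta)^{1/p}/3$,
we obtain
\[
\Xi_{S'}\ge2^{an}\Big(\frac{H'k}{N}\Big)^{pk}
\ge2^{ac_0N}\exp\Big(-\frac{pN}{eH'}\Big),
\]
where the last step minimizes over real $k>0$.

Now fix $H$ so large that the right side is at least $e^{c_1N}$, with $c_1>0$.
Then (\ref{thin}) implies $T_S>c_1N$. So (\ref{thin}) fails for
$N=\lceil\max(4J,T_S/c_1)\rceil$, and this is (\ref{key}).

\textit{Tail and density bounds.}
To finish (iii), note that $j(0,1)=j$ implies, with $\ell=2^{-j}$,
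\[
D\big(\partial B(0,10\ell),\partial B(0,20\ell)\big)\le\tfrac12
\le\operatorname{diam}_D\overline{B(0,40\ell)} .
\]
Each of the two outer quantities is $\ell^{\xi Q}e^{\xi h_\ell(0)}$ times a
variable whose law does not depend on $j$. By (F2) these variables have finite
moments of orders $-1$ and $1$ respectively, while $h_\ell(0)$ is a centered
Gaussian of variance $|\log\ell|$. Hence $\PP\{j(0,1)=j\}\le Ce^{-c|j|}$. By
(\ref{key}), (\ref{Ttail}) and Cauchy--Schwarz,
\[
\PP\{\mu(\cB_1(0))\le\varepsilon\}\le
C\sum_{j\in\mathbb Z}e^{-c|j|}\,e^{-c\varepsilon^{-1/(d-1)}},
\]
which proves (iii).

Next fix a compact $K\subset\mathbb D$. As $r\to0$, $j(z,r)\to\infty$ uniformly
for $z\in K$, and in particular $S^*\subset\mathbb D$ eventually. By (F3), for all
small $r$,
\begin{equation}\label{jr}
j(z,r)\le C\log1/r,\qquad z\in K,
\end{equation}
with a deterministic $C$. By (\ref{Ttail}) and Borel--Cantelli, for all large $j$
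every square of generation $j$ in $\mathbb D$ has $T_S\le3j$. Together with
(\ref{key}) and (\ref{jr}), this completes (iv).

For (i) and (ii) we must count exceptional squares with their areas. Let $S$ have
side $\ell$ and center $z$, with $S^*\subset\mathbb D$. Write
\[
\mu(S^*)=(100\ell)^{\gamma Q}e^{\gamma h_{100\ell}(z)}\hat\mu .
\]
The pair $(\hat\mu,T_S)$ has a fixed law and is independent of $h_{100\ell}(z)$,
and $\hat\mu$ has a finite moment of order greater than one. Since
$\gamma Q-\gamma^2/2=2$, H\"older's inequality and (\ref{Ttail}) give
\[
\E\big[\mu(S^*)\,T_S^d\,1_{T_S>t}\big]\le C\ell^2e^{-ct}.
\]
Define
\[
Z_j:=\sum_S\mu(S^*)\,T_S^d\,1_{T_S>C_1\log j},
\]
the sum being over squares of generation $j$ with $S^*\subset\mathbb D$. If $C_1$
is large, then $\E Z_j\le Cj^{-2}$, so $\sum_jZ_j<\infty$ almost surely.

Call $(z,r)$ \emph{ordinary} if $T_S\le C_1\log j$ for $S=S(z,r)$ and $j=j(z,r)$.
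By (\ref{key}) and (\ref{jr}), there is a deterministic $c_*>0$ such that ordinary
pairs with $z\in K$ and $r$ small satisfy
\[
\mu(\cB_r(z))\ge c_*\psi(r).
\]
For large $j$, the points of $K$ whose square of generation $j$ has
$T_S>C_1\log j$ have total area at most $Z_j$. By Borel--Cantelli for the measure
$\mu$,
\begin{equation}\label{positive}
\Theta(z)\ge c_*\quad\text{for $\mu$-almost every }z .
\end{equation}

Finally, consider disjoint balls $\cB_{\rho_i}(x_i)$ with $x_i\in K$ and
$\rho_i\le\delta$. By (\ref{key}), each satisfies
$\psi(\rho_i)\le CT_S^d\,\mu(\cB_{\rho_i}(x_i)\cap S^*)$ with $S=S(x_i,\rho_i)$.
The balls sharing a given $S$ thus contribute at most $CT_S^d\mu(S^*)$ to
$\sum\psi(\rho_i)$. So the balls that are not ordinary contribute at most a
constant times a tail of $\sum Z_j$. Therefore
\begin{equation}\label{pack}
\sum_i\psi(\rho_i)\le c_*^{-1}\mu\Big(\bigcup_i\cB_{\rho_i}(x_i)\Big)+o(1)
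\end{equation}
as $\delta\to0$, uniformly over all such families.

\textit{Packing measure proof.}
By (\ref{pack}), almost surely $\cP_0(K)\le c_*^{-1}\mu(K)$ for every compact $K$.
Thus $\cP$ is a Radon measure and $\cP\le c_*^{-1}\mu$.

It is not zero. By (\ref{finite}), some bounded set $A$ of positive area
satisfies $\Theta<M$ on $A$, for some finite $M$. Let $A'\subset A$. Each $z\in A'$
has arbitrarily small radii $r$ with $\mu(\cB_r(z))\le M\psi(r)$. Apply the $5r$
covering lemma to the closed balls of radius $r/6$. It gives disjoint ones whose
enlargements $\cB_r(z)$ cover $A'$. As $\psi$ is doubling, the outer $\mu$-measure
of $A'$ is at most $CM\cP_0(A')$. Hence $\mu(A)\le CM\cP(A)$.

To see that $\cP$ is a measurable function of $h$, we show that $\cP(K)=\cP_0(K)$
for compact $K$, following the argument of \cite{FHW}. Let $F\subset K$ be compact
and $0<u<1$, and take a $\delta$-packing of $K$. If $D(x_i,F)\le ur_i$, move the
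center to a nearest point of $F$ and shrink the radius to $(1-u)r_i$. This yields a
packing of $F$. For the remaining indices the balls $\cB_{ur_i}(x_i)$ avoid $F$,
and we apply (\ref{pack}) to them. Letting $\delta\to0$,
\[
\cP_0(K)\le(1-u)^{-d}\cP_0(F)+u^{-d}c_*^{-1}\mu(K\setminus F).
\]
Given a cover $(A_m)$ of $K$, take $F=K\cap(\bar A_1\cup\dots\cup\bar A_m)$. The
premeasure $\cP_0$ is finitely subadditive and unchanged by taking closures.
Letting $m\to\infty$ and then $u\to0$ gives $\cP_0(K)\le\sum\cP_0(A_m)$, as
required. Now $\cP_0(K)$ is measurable, since it can be computed with rational
radii and centers in a countable dense subset of $K$.

It remains to identify the constants. We use the argument behind Shamov's
characterization of multiplicative chaos \cite{Sha}. Let $\nu_h$ be a random
measure, determined by the field and commuting with translations. Suppose that
$\nu_h\le C\mu_h$, and that
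\begin{equation}\label{cov}
\nu_{h+f}=e^{\gamma f}\nu_h\quad\text{for continuous }f .
\end{equation}
\emph{Then $\nu_h$ is a deterministic multiple of $\mu_h$.}

Indeed, write $\E\nu_h=g\,\E\mu_h$ with $g$ a bounded function. For a bounded Borel
set $A$, put $Y(h)=\nu_h(A)-\int_Ag\,d\mu_h$. By (\ref{cov}), $\E Y(h+f)=0$ for
every continuous deterministic $f$. By the Cameron--Martin formula, $Y$ is
orthogonal to the exponentials of a dense family of linear functionals of $h$.
Since $Y$ has a finite moment of order greater than one, $Y=0$. So $\nu_h=g\mu_h$.
The field $h(\cdot+w)-h_1(w)$ has the same law as $h$, so $g(\cdot+w)=g$ almost
everywhere for each $w$. Thus $g$ is constant.

By (F1), for points $x,y$ near $z$ the ratio $D_{h+f}(x,y)/D_h(x,y)$ is uniformly
close to $e^{\xi f(z)}$. Small packings for one metric therefore become packings
for the other once the radii are rescaled by nearly this factor. Since
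$\psi(\lambda r)/\psi(r)\to\lambda^d$, the measure $\cP$ satisfies (\ref{cov}).
Hence $\cP=\kappa\mu$, and $0<\kappa\le c_*^{-1}$. This is (i).

For the same reason, $\Theta(z)$ does not change when $f$ is added to $h$. So for
each $t$ the measure $1_{\Theta\le t}\,\mu$ satisfies (\ref{cov}), and is a
deterministic multiple of $\mu$. It follows that $\Theta$ is $\mu$-almost
everywhere equal to a deterministic constant. By (\ref{finite}) and
(\ref{positive}) this constant is positive and finite. This is (ii),
\textbf{QED}.

\textit{Other surfaces.}
Both $\mu$ and $\cP$ are local, obey (\ref{cov}), and give no mass to points.
Statements (i) and (ii) therefore hold, with the same constants, for any field
that is locally absolutely continuous with respect to a GFF plus a continuous
function, away from finitely many points. This includes the Dirichlet GFF in the
interior of its domain, quantum cones and quantum spheres. By \cite{MS} and
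\cite[Cor.~1.4]{GM}, the volume measure of the Brownian sphere is a constant
multiple of its packing measure with gauge $r^4(\log\log1/r)^{-3}$.

\textit{Duality and the critical point.}
The choice of the exponent $Q$ in (\ref{W}) reflects the Liouville duality of
\cite{DS1}. With a general exponent $\beta$, each generation along a branch
contributes a factor $4$ from the choice of a square, and a factor
$2^{-\beta Q+\beta^2/2}$ from the Brownian exponential. Their product is
\[
2^{(\beta-\gamma)(\beta-\gamma')/2},\qquad\gamma'=4/\gamma .
\]
It is less than one exactly when $\beta$ lies between the dual values $\gamma$ and
$\gamma'$, and $Q$ is their midpoint. This interval closes at $\gamma=2$, where our
argument does not apply. We also leave open the values of $\kappa$ and $\kappa'$.

\end{document}
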